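# Frequency-uniform convergence of an Optimized Schwarz Method with cross-points and local exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claeys and Parolin proved that an Optimized Schwarz Method for the Helmholtz equation can converge geometrically, uniformly in the mesh width, on partitions with cross-points. Each of their iterations solves a problem on the whole skeleton. Their estimate allows for $\alpha_h^{-2}$ iterations per digit, where $\alpha_h$ is the discrete inf-sup constant. This means $\kappa^2$ iterations for a non-trapping problem at wave number $\kappa$.

We replace the global exchange by independent exchanges on patches of size $\delta$, and we tie the impedance to this size. The skeleton operator keeps the form "identity + contraction", and we bound its inverse by $C(1+(\alpha_h\kappa\delta)^{-1})$ for $\alpha_h\le1$. The constant does not depend on the mesh width, the wave number, or the number and shape of the subdomains, and the coefficients may be discontinuous. For non-trapping problems, Richardson's method thus converges at a rate independent of both mesh and frequency, and GMRes needs $O(1/\delta)$ iterations per digit. We show that the order $1/\delta$ cannot be improved.

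## Introduction

Optimized Schwarz Methods (OSM) for time-harmonic waves originate in the work of Després [11]. They solve Robin problems in non-overlapping subdomains, which communicate by swapping Robin traces. With suitable non-local impedances the convergence is geometric, provided that the partition has no cross-point [8].

Claeys [4] and Claeys and Parolin [7] lifted this restriction by replacing the swap with a reflection $\Pi$ about the single-trace space. In the finite element setting, [7, Thm. 9.2 and Prop. 10.4] show that Richardson's method with relaxation parameter $r$ reduces the error at each step by the factor

$$
\big(1-r(1-r)\gamma_h^2\big)^{1/2},\qquad\text{where}\qquad
\gamma_h\ge \frac{\sqrt2\,\alpha_h}{(\lambda_h^+)^2+(2\|a\|/\lambda_h^-)^2}. \tag{0.1}
$$

Here $\alpha_h$ and $\|a\|$ are the inf-sup and continuity constants of the wave problem, and $\lambda_h^-\le\lambda_h^+$ compare the impedance with the trace norm.

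This result has two limitations. First, applying $\Pi$ requires a solve that couples all subdomains. Second, whatever the impedance, the lower bound in (0.1) is at most $\alpha_h/(2\sqrt2\|a\|)$. Even for a homogeneous non-trapping medium, where $\alpha_h\simeq1/\kappa$, it only guarantees one digit every $O(\kappa^2)$ iterations.

The theory was later extended to non-self-adjoint impedances [5] and placed in an abstract framework by Pechstein [18]. Both works allow local exchange at the discrete level, but in the presence of cross-points their mesh-independent rates rest on the global operator. Atchekzai and Claeys [2] approximate the global solve by truncated, recycled conjugate gradients. More recently, Claeys [6] obtained superlinear GMRes estimates and a coarse space at the continuous level, still with the global exchange and the bound (0.1).

Frequency-robust results exist for overlapping methods. Those of [15] concern problems with enough absorption. Those of [13] give superalgebraic error decay, at the continuous level, for smooth non-trapping media and fixed Cartesian decompositions with perfectly matched layers. When the subdomains shrink with the wavelength, $O(\kappa)$ iterations are observed numerically in [19], whose convergence theorem assumes stability and contraction properties. Two-level methods, also reviewed in [19], require a global coarse solve.

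The purpose of this article is to remove both limitations of (0.1). Given a length $\delta$ larger than a fixed multiple of the mesh width, we construct an OSM whose exchange operator acts independently on patches of width $2\delta$. Its skeleton operator has an inf-sup constant

$$
\gamma\ \ge\ c\,\min\big(1,\ \min(1,\alpha_h)\,\kappa\,\delta\big), \tag{0.2}
$$

with $c$ independent of $h$, $\kappa$, $\delta$ and the partition (Theorem 9.4). Patches at the scale of the wavelength already give the order of (0.1), with no global solve. Larger patches gain the factor $\kappa\delta$. When $\alpha_h\gtrsim 1/\kappa$, the guaranteed numbers of iterations per digit compare as follows.

| | Exchange | Richardson | GMRes or averaging |
|---|---|---|---|
| Estimates of [7] | global | $O(\kappa^2)$ | $O(\kappa^2)$ |
| This article, $\delta\simeq 1/\kappa$ | local | $O(\kappa^2)$ | $O(\kappa)$ |
| This article, $h\lesssim\delta\le1$ | local | $O(\delta^{-2})$ | $O(\delta^{-1})$ |

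To our knowledge, this is the first non-overlapping Schwarz method with a proven frequency-uniform rate on general partitions, for problems without volume absorption.

Several ingredients are borrowed. The isometric exchange and the analysis of Richardson's method come from [7], and the exchange formula for a non-self-adjoint impedance comes from [5]. Our impedance is a Schur complement of a damped Helmholtz form, an idea related to shifted Laplace preconditioning [14] and to its local analysis in [15]. The commutator argument with a quadratic partition of unity is in the spirit of the IMS localization formula. Projecting Robin traces onto local solutions is the mechanism of the ultra weak variational formulation [3]. Restarted averaging is a known device in optimization [1]. What is new is a localization of both Cauchy traces that preserves consistency and the energy balance exactly, together with the estimate (0.2).

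The gain comes from a change of algorithm, and we do not claim (0.2) for the method of [7]. Our patch problems are damped Helmholtz problems, so they are coercive but not Hermitian. Each subdomain solves a well-conditioned least-squares problem. We assume a shape-regular mesh with $\kappa h$ bounded, which (0.1) does not need. Our results concern iteration counts, and we report no timings.

Sections 1–3 fix the setting. Sections 4 and 5 introduce the damped form and the impedances. Sections 6 and 7 derive the skeleton equation, and Section 8 describes the iterations. Section 9 proves the main theorem and Section 10 its sharpness. Sections 11 and 12 discuss the link with [7] and the implementation.

## 1. Problem under study

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded Lipschitz polytope. Given $f\in L^2(\Omega)$ and $g\in L^2(\partial\Omega)$, we consider

$$
-\operatorname{div}(\mu\nabla u)-\kappa^2u=f\ \text{ in }\Omega,\qquad (\mu\partial_n-i\kappa)u=g\ \text{ on }\partial\Omega. \tag{1.1}
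$$

**Assumption 1.1.** *The coefficients $\mu:\Omega\to(0,\infty)$ and $\kappa:\overline\Omega\to\mathbb C$ are bounded Borel functions, with $\operatorname{Re}\kappa\ge0$ and $\operatorname{Im}\kappa\ge0$.*

Set $\mu_\infty:=\sup\mu$, $\kappa_\infty:=\max(1,\sup|\kappa|)$ and $\|v\|_1^2:=\|\nabla v\|_{L^2(\Omega)}^2+\kappa_\infty^2\|v\|_{L^2(\Omega)}^2$. Forms are linear in their first argument and antilinear in the second, and $s^*(u,v):=\overline{s(v,u)}$ for any form $s$. Define

$$
a(u,v):=\int_\Omega\big(\mu\nabla u\cdot\nabla\bar v-\kappa^2u\bar v\big)-i\int_{\partial\Omega}\kappa u\bar v,\qquad
\ell(v):=\int_\Omega f\bar v+\int_{\partial\Omega}g\bar v .
$$

Let $V\subset H^1(\Omega)$ be the $\mathbb P_k$-Lagrange space on a conforming simplicial mesh of maximal element diameter $h$. We wish to compute $u_h\in V$ such that

$$
a(u_h,v)=\ell(v)\qquad\forall v\in V. \tag{1.2}
$$

**Assumption 1.2.** $\displaystyle\alpha_h:=\inf_{u\in V\setminus\{0\}}\sup_{v\in V\setminus\{0\}}\frac{|a(u,v)|}{\|u\|_1\|v\|_1}>0.$

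**Assumption 1.3.** *For given constants $\sigma,\varrho>0$, every element $\tau$ contains a ball of diameter $\sigma\operatorname{diam}\tau$, and $\kappa_\infty h\le\varrho$.*

These assumptions are in force throughout. A constant is called *admissible* if it depends only on $d,k,\sigma,\varrho$ and $\mu_\infty$.

## 2. Subdomains and patches

Let $\Omega_1,\dots,\Omega_J$ be a non-overlapping partition of $\Omega$ into unions of elements. We write $\Gamma_j:=\partial\Omega_j$ and $\Sigma:=\bigcup_j\Gamma_j$. Nothing is assumed about the number, size or shape of the subdomains.

Independently of this partition, fix $\delta>0$. For $\nu\in\mathbb Z^d$, let $\omega_\nu:=\delta\nu+(-\delta,\delta)^d$ and

$$
\chi_\nu(x):=\prod_{l=1}^d\cos\Big(\frac\pi2\Big(\frac{x_l}{\delta}-\nu_l\Big)\Big)\ \text{ in }\omega_\nu,\qquad \chi_\nu:=0\ \text{ elsewhere}.
$$

We keep the finitely many *patches* $\omega_\nu$ that meet $\overline\Omega$. On $\overline\Omega$ we have $\sum_\nu\chi_\nu^2=1$, and each $\chi_\nu$ is Lipschitz with constant $\pi\sqrt d/(2\delta)$. If $h\le\delta$, an element meets at most $3^d$ patches.

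## 3. Multi-domain functional setting

The broken space and the multi-trace space are

$$
\mathbb V:=\prod_j V|_{\Omega_j},\qquad \mathbb X:=\prod_jV|_{\Gamma_j}.
$$

We regard $V$ as a subspace of $\mathbb V$. All integrals and norms extend to $\mathbb V$ by summation over the subdomains. The trace $v|_\Sigma:=(v_j|_{\Gamma_j})_j$ maps $\mathbb V$ onto $\mathbb X$. We denote its kernel by $\mathbb V^0$ and the single-trace space by $X:=V|_\Sigma$. A function $v\in\mathbb V$ lies in $V$ exactly when $v|_\Sigma\in X$. In particular $\mathbb V^0\subset V$.

For each of these five spaces, a subscript $\nu$ indicates the subspace of elements that vanish at all Lagrange nodes outside $\omega_\nu$. This defines $\mathbb V_\nu,V_\nu,\mathbb V^0_\nu,\mathbb X_\nu,X_\nu$.

From now on, $\chi_\nu v$ denotes the *nodal* product: each nodal value of $v$ is multiplied by the value of $\chi_\nu$ at that node. This operation commutes with the trace and maps each of the five spaces into its subspace with index $\nu$. Moreover

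$$
\sum_\nu\chi_\nu(\chi_\nu v)=v. \tag{3.1}
$$

## 4. A damped sesquilinear form

Let $C_0\ge1$ be a constant, to be fixed in Lemma 4.1. We assume $\delta\ge C_0h$ and set

$$
\eta:=\frac{C_0}{\kappa_\infty\delta},\qquad\theta:=\min(1,1/\eta).
$$

On $\mathbb V$ we introduce

$$
\begin{aligned}
e_0(u,v)&:=\int_\Omega\operatorname{Im}(\kappa^2)\,u\bar v+\int_{\partial\Omega}\operatorname{Re}(\kappa)\,u\bar v,\\
e_1(u,v)&:=\eta\int_\Omega\big(\theta^2\nabla u\cdot\nabla\bar v+\kappa_\infty^2u\bar v\big),\\
b(u,v)&:=a(u,v)-(1-\theta)\int_\Omega\mu\nabla u\cdot\nabla\bar v-i\,e_1(u,v).
\end{aligned} \tag{4.1}
$$

For $\kappa_\infty\delta\ge C_0$ we have $\theta=1$, and $b$ is the Helmholtz form with an added damping whose attenuation length is proportional to $\delta$. The form $b$ serves only to build transmission conditions. The problem being solved remains (1.2).

We have $-\operatorname{Im}a(v,v)=e_0(v,v)\ge0$. The form $e:=e_0+e_1=(b^*-b)/(2i)$ is a scalar product, whose norm satisfies

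$$
\|v\|_e^2=-\operatorname{Im}b(v,v)\le|b(v,v)|. \tag{4.2}
$$

Hence variational problems for $b$ are uniquely solvable on every subspace of $\mathbb V$. For a family $\mathbf v=(v_\nu)$ in $\mathbb V$ we write $\|\mathbf v\|_e^2:=\sum_\nu\|v_\nu\|_e^2$.

Volume errors will be measured in the energy norm

$$
\|v\|_*^2:=\eta\|v\|_1^2+e_0(v,v).
$$

With $m:=1+\mu_\infty$, we have

$$
\theta\|v\|_*\le\|v\|_e\le\|v\|_*,\qquad
|(a-b)(u,v)|\le m\min\big(\|u\|_*\|v\|_e,\ \|u\|_e\|v\|_*\big). \tag{4.3}
$$

To check the last bound, note that $|e_1(u,v)|\le\|u\|_e\|v\|_e$. The other term of $a-b$ is present only if $\eta>1$. In that case $\|\nabla u\|_{L^2}\le\eta^{-1/2}\|u\|_*$ and $\|\nabla v\|_{L^2}\le\eta^{1/2}\|v\|_e$, and the roles of $u$ and $v$ can be swapped.

The damping has been chosen so that $b$ almost commutes with the cut-off functions. Put

$$
c_\nu(u,v):=b(u,\chi_\nu v)-b(\chi_\nu u,v),\qquad\epsilon:=\frac1{12}.
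$$

**Lemma 4.1 (Commutator estimate).** *There is an admissible $C_0\ge1$ such that, whenever $\delta\ge C_0h$, every $u\in\mathbb V$ and every family $\mathbf v$ in $\mathbb V$ satisfy*

$$
\sum_\nu|c_\nu(u,v_\nu)|\le\epsilon\|u\|_e\|\mathbf v\|_e,\qquad
\sum_\nu|c_\nu(v_\nu,u)|\le\epsilon\|u\|_e\|\mathbf v\|_e. \tag{4.4}
$$

**Proof:** In this proof $C$ and $C_1$ are admissible and independent of $C_0$, and $\|\cdot\|_\tau$ is the norm of $L^2(\tau)$. Take an element $\tau$ of diameter $h_\tau$ and a point $x_\tau\in\tau$. On $\tau$, write $\chi_\nu v=\chi_\nu(x_\tau)v+Dv$, where $Dv$ is the Lagrange interpolant of $(\chi_\nu-\chi_\nu(x_\tau))v$. Equivalence of norms on the reference element, followed by the standard inverse and discrete trace inequalities, gives

$$
\|Dv\|_\tau\le \frac{Ch_\tau}\delta\|v\|_\tau,\qquad
\|\nabla Dv\|_\tau\le\frac C\delta\|v\|_\tau,\qquad
\|u\|_{L^2(\partial\tau)}\|Dv\|_{L^2(\partial\tau)}\le\frac C\delta\|u\|_\tau\|v\|_\tau .
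$$

Let $b_\tau$ be the contribution of $\tau$ to $b$, including its faces on $\partial\Omega$. The real constant $\chi_\nu(x_\tau)$ cancels in the commutator, so the contribution of $\tau$ to $c_\nu(u,v)$ is $b_\tau(u,Dv)-b_\tau(Du,v)$. It vanishes unless $\tau$ meets $\omega_\nu$.

Since $\eta\theta\le1$, the stiffness coefficient of $b$ has modulus at most $m\theta$. The mass and boundary coefficients have modulus at most $(1+\eta)\kappa_\infty^2$ and $\kappa_\infty$. The contribution of $\tau$ is therefore bounded by

$$
\frac C\delta\Big[m\theta\big(\|\nabla u\|_\tau\|v\|_\tau+\|u\|_\tau\|\nabla v\|_\tau\big)+\big((1+\eta)\kappa_\infty h+1\big)\kappa_\infty\|u\|_\tau\|v\|_\tau\Big].
$$

Now $1/\delta=\eta\kappa_\infty/C_0$, $\kappa_\infty h\le\varrho$ and $\eta\kappa_\infty h=C_0h/\delta\le1$. So this quantity is at most $(C_1/C_0)\,n_\tau(u)\,n_\tau(v)$, where

$$
n_\tau(v)^2:=\eta\big(\theta^2\|\nabla v\|_\tau^2+\kappa_\infty^2\|v\|_\tau^2\big),\qquad\sum_\tau n_\tau(v)^2\le\|v\|_e^2 .
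$$

Sum over the pairs $(\tau,\nu)$ such that $\tau$ meets $\omega_\nu$. The Cauchy–Schwarz inequality gives (4.4) with the constant $3^{d/2}C_1/C_0$. It suffices to take $C_0:=\max(1,12\cdot3^{d/2}C_1)$. ∎

This value of $C_0$, and the condition $\delta\ge C_0h$, are fixed from now on.

**Lemma 4.2.** *For every $v\in\mathbb V$ and every family $\mathbf v$ in $\mathbb V$,*

$$
\|(\chi_\nu v)_\nu\|_e\le(1+\epsilon)\|v\|_e,\qquad
\Big\|\sum_\nu\chi_\nu v_\nu\Big\|_e\le(1+2\epsilon)\|\mathbf v\|_e. \tag{4.5}
$$

**Proof:** The commutator of $b^*$ is $-\overline{c_\nu(v,u)}$. Hence (4.4) also holds for the commutator of $e=(b^*-b)/(2i)$. By (3.1), the number $A:=\|(\chi_\nu v)_\nu\|_e$ then satisfies $A^2\le\|v\|_e^2+\epsilon\|v\|_eA$, which implies the first bound. For $w:=\sum_\nu\chi_\nu v_\nu$ we obtain

$$
\|w\|_e^2=\sum_\nu e(w,\chi_\nu v_\nu)\le\sum_\nu|e(\chi_\nu w,v_\nu)|+\epsilon\|w\|_e\|\mathbf v\|_e\le(1+2\epsilon)\|w\|_e\|\mathbf v\|_e .\qquad∎
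$$

## 5. Impedance operators

For $q\in\mathbb X_\nu$, let $E_\nu q$ and $E'_\nu q$ be the extensions of $q$ in $\mathbb V_\nu$ determined by

$$
b(E_\nu q,v)=0,\qquad b(v,E_\nu'q)=0\qquad\forall v\in\mathbb V^0_\nu .
$$

The Schur complement $\Lambda_\nu(q,y):=b(E_\nu q,E'_\nu y)$ satisfies

$$
\Lambda_\nu(q,y)=b(E_\nu q,v)=b(u,E'_\nu y)\quad\text{for all }u,v\in\mathbb V_\nu\text{ with }u|_\Sigma=q,\ v|_\Sigma=y. \tag{5.1}
$$

We define the *impedance* of the patch and its Hermitian part by

$$
t_\nu:=-i\Lambda_\nu^*,\qquad (q,y)_\nu:=\tfrac12(t_\nu+t_\nu^*)(q,y).
$$

Then $t_\nu^*=i\Lambda_\nu$. By (4.2) and (5.1), $(\cdot,\cdot)_\nu$ is a scalar product and

$$
\|q\|_\nu^2=\operatorname{Re}t_\nu(q,q)=-\operatorname{Im}\Lambda_\nu(q,q)=\|E_\nu q\|_e^2=\|E_\nu'q\|_e^2. \tag{5.2}
$$

The same construction with $\mathbb V$ in place of $\mathbb V_\nu$ yields $E,E',\Lambda,t$ and a scalar product $(\cdot,\cdot)_\Sigma$ on $\mathbb X$. They satisfy (5.1) and (5.2) as well. None of these impedances couples distinct subdomains, because $b$, $\mathbb V_\nu$ and $\mathbb V_\nu^0$ split over $j$.

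Our Robin traces will belong to

$$
\mathbb M:=\prod_\nu\mathbb X_\nu,\qquad(p,y):=\sum_\nu(p_\nu,y_\nu)_\nu,\qquad\|p\|^2:=(p,p).
$$

This space is an orthogonal sum of blocks indexed by the pairs $(\nu,j)$. A patch that does not meet $\Sigma$ contributes nothing.

**Lemma 5.1.** *For all $q\in\mathbb X$ and $y\in\mathbb M$,*

$$
\Big\|\sum_\nu\chi_\nu y_\nu\Big\|_\Sigma\le(1+3\epsilon)\|y\|, \tag{5.3}
$$

$$
\sum_\nu\big|t(q,\chi_\nu y_\nu)-t_\nu(\chi_\nu q,y_\nu)\big|\le\epsilon\|q\|_\Sigma\|y\|. \tag{5.4}
$$

**Proof:** Let $v:=\sum_\nu\chi_\nu E_\nu y_\nu$ and $\psi:=v-E(v|_\Sigma)\in\mathbb V^0$. Since $\chi_\nu\psi\in\mathbb V^0_\nu$, we have

$$
b(\psi,\psi)=b(v,\psi)=-\sum_\nu c_\nu(E_\nu y_\nu,\psi).
$$

Thus $\|\psi\|_e\le\epsilon\|y\|$. As $\|v|_\Sigma\|_\Sigma=\|v-\psi\|_e$, (5.3) follows from (4.5).

Next, (5.1) gives

$$
t(q,\chi_\nu y_\nu)=-i\,\overline{b(\chi_\nu E_\nu y_\nu,E'q)},\qquad
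t_\nu(\chi_\nu q,y_\nu)=-i\,\overline{b(E_\nu y_\nu,\chi_\nu E'q)} .
$$

The difference has modulus $|c_\nu(E_\nu y_\nu,E'q)|$, so (5.4) follows from (4.4) and (5.2). ∎

## 6. Local characterization of interface conditions

We apply the exchange formula of [5] separately on each patch.

**Lemma 6.1 (Local exchange operator).** *For $p\in\mathbb X_\nu$, set $\Pi_\nu p:=2z-p$, where $z\in X_\nu$ solves*

$$
t_\nu^*(z,y)=(p,y)_\nu\qquad\forall y\in X_\nu. \tag{6.1}
$$

*Then $\Pi_\nu$ is an isometry of $\mathbb X_\nu$, and $\Pi:=\operatorname{diag}(\Pi_\nu)$ is an isometry of $\mathbb M$.*

**Proof:** Problem (6.1) is coercive. Taking $y=z$ gives $\|z\|_\nu^2=\operatorname{Re}(p,z)_\nu$, hence $\|2z-p\|_\nu=\|p\|_\nu$. ∎

Consider the functions that solve the discrete wave equation inside each subdomain,

$$
\mathcal H_\ell:=\{u\in\mathbb V:\ a(u,v)=\ell(v)\ \ \forall v\in\mathbb V^0\}.
$$

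For $u\in\mathcal H_\ell$, the Neumann trace $N_u(v|_\Sigma):=a(u,v)-\ell(v)$ is a well-defined antilinear functional on $\mathbb X$. We apply the cut-off to both the Dirichlet and the Neumann trace. With $u_\nu:=\chi_\nu u|_\Sigma$, the ingoing and outgoing Robin traces $R^\mp_\ell u\in\mathbb M$ are defined by

$$
\begin{aligned}
((R_\ell^-u)_\nu,y)_\nu&=N_u(\chi_\nu y)-i\,t_\nu(u_\nu,y),\\
((R_\ell^+u)_\nu,y)_\nu&=N_u(\chi_\nu y)+i\,t_\nu^*(u_\nu,y)
\end{aligned}\qquad\forall y\in\mathbb X_\nu. \tag{6.2}
$$

In particular $R_\ell^+u=R_\ell^-u+2i(u_\nu)_\nu$. When $\ell=0$ we write $\mathcal H$ and $R^\pm$. The maps $R^\pm$ are linear, $\mathcal H_\ell=u_h+\mathcal H$, and $R_\ell^\pm(u+v)=R_\ell^\pm u+R^\pm v$ for $v\in\mathcal H$.

**Lemma 6.2 (Transmission residual).** *For $u\in\mathcal H_\ell$, let $w_\nu$ be the unique solution of*

$$
w_\nu\in\chi_\nu u+V_\nu,\qquad b(w_\nu,v)=a(u,\chi_\nu v)-\ell(\chi_\nu v)\quad\forall v\in V_\nu, \tag{6.3}
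$$

*and set $\xi:=(w_\nu|_\Sigma)_\nu$. Then*

$$
R_\ell^-u+\Pi R_\ell^+u=-2i\,\xi,\qquad\|\xi\|=\|(w_\nu)_\nu\|_e. \tag{6.4}
$$

*In particular, $R_\ell^-u_h+\Pi R_\ell^+u_h=0$.*

**Proof:** Let $z$ solve (6.1) with $p=(R^+_\ell u)_\nu$. The $\nu$-th component of $R_\ell^-u+\Pi R_\ell^+u$ is $2z-2iu_\nu=-2i(u_\nu+iz)$. For $y\in X_\nu$, (6.1) and (6.2) give $t_\nu^*(u_\nu+iz,y)=iN_u(\chi_\nu y)$, that is,

$$
\Lambda_\nu(u_\nu+iz,y)=N_u(\chi_\nu y).
$$

By (5.1), the function $E_\nu(u_\nu+iz)$ therefore solves (6.3), so it equals $w_\nu$. Together with (5.2), this proves (6.4). If $u=u_h$, then $\chi_\nu u\in V_\nu$ and the right-hand side of (6.3) vanishes, so $w_\nu=0$. ∎

## 7. Reduction to a problem on the skeleton

Local solutions can be parametrized by Robin data in the usual way.

**Lemma 7.1 (Local sub-problems).** *For $q\in\mathbb X$, the problem*

$$
u\in\mathbb V,\qquad a(u,v)-i\,t(u|_\Sigma,v|_\Sigma)=(q,v|_\Sigma)_\Sigma\quad\forall v\in\mathbb V \tag{7.1}
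$$

*has a unique solution, and $q\mapsto u$ is a bijection from $\mathbb X$ onto $\mathcal H$. The map $Fq:=R^-u$ satisfies*

$$
\Big|(Fq,y)-\Big(q,\sum_\nu\chi_\nu y_\nu\Big)_\Sigma\Big|\le\epsilon\|q\|_\Sigma\|y\|\qquad\forall y\in\mathbb M, \tag{7.2}
$$

$$
(1-2\epsilon)\|q\|_\Sigma\le\|Fq\|\le(1+4\epsilon)\|q\|_\Sigma. \tag{7.3}
$$

**Proof:** Take $v=u$ in (7.1). The imaginary part gives $\|u|_\Sigma\|_\Sigma\le\|q\|_\Sigma$. If $q=0$, then $u\in\mathbb V^0\subset V$ and $a(u,\cdot)=0$, so $u=0$ by Assumption 1.2. This proves unique solvability. Solutions belong to $\mathcal H$. Conversely, any $u\in\mathcal H$ solves (7.1) with $q$ the Riesz representative of $N_u-i\,t(u|_\Sigma,\cdot)$, and with no other $q$.

By (6.2) and (7.1), the difference in (7.2) equals

$$
i\sum_\nu\big[t(u|_\Sigma,\chi_\nu y_\nu)-t_\nu(\chi_\nu u|_\Sigma,y_\nu)\big],
$$

so (7.2) follows from (5.4). Combined with (5.3), it gives the upper bound in (7.3).

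For the lower bound, take $q\ne0$ and $y:=(\chi_\nu q)_\nu$. By (5.4) and (3.1), $\|y\|^2\le\|q\|_\Sigma^2+\epsilon\|q\|_\Sigma\|y\|$, hence $\|y\|\le(1+\epsilon)\|q\|_\Sigma$. Then (7.2) yields $\|Fq\|\ge\big((1+\epsilon)^{-1}-\epsilon\big)\|q\|_\Sigma$. ∎

It follows that $R^-$ is a bijection from $\mathcal H$ onto $\mathcal P:=R^-\mathcal H\subset\mathbb M$. We denote by $Q$ the orthogonal projector of $\mathbb M$ onto $\mathcal P$.

**Lemma 7.2 (Scattering operator).** *Every $u\in\mathcal H$ satisfies*

$$
\|R^-u\|^2-\|R^+u\|^2=4e_0(u,u). \tag{7.4}
$$

*Hence the operator $S:\mathcal P\to\mathbb M$ given by $S(R^-u):=R^+u$ has norm at most one.*

**Proof:** Put $y:=(u_\nu)_\nu$. By (6.2) and (3.1), $(R^-u,y)=a(u,u)-i\sum_\nu t_\nu(u_\nu,u_\nu)$. Therefore $\operatorname{Im}(R^-u,y)=-e_0(u,u)-\|y\|^2$. Insert this in

$$
\|R^-u+2iy\|^2=\|R^-u\|^2+4\operatorname{Im}(R^-u,y)+4\|y\|^2.\qquad∎
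$$

The spaces $\mathcal H,\mathcal P$ and the operators $F,S,Q$ split over the subdomains, while $\Pi$ splits over the patches. Thus

$$
G:=-Q\Pi S:\mathcal P\to\mathcal P
$$

has norm at most one, and it couples two subdomains only if they meet a common patch.

Fix any $u_\star\in\mathcal H_\ell$, obtained for instance by solving (7.1) with right-hand side $\ell$. By Lemma 6.2, $p=R^-(u_h-u_\star)$ solves the skeleton equation

$$
p\in\mathcal P,\qquad(\mathrm{Id}+Q\Pi S)p=\mathfrak f:=-Q\big(R^-_\ell u_\star+\Pi R_\ell^+u_\star\big). \tag{7.5}
$$

The inf-sup constant of this equation is

$$
\gamma:=\inf_{p\in\mathcal P\setminus\{0\}}\frac{\|(\mathrm{Id}+Q\Pi S)p\|}{\|p\|}.
$$

Theorem 9.4 will show that $\gamma>0$, so that (7.5) is equivalent to (1.2).

## 8. Convergent iterative algorithms

Given $r\in(0,1]$ and $u^{(0)}\in\mathcal H_\ell$, we define the Schwarz iteration

$$
u^{(n)}:=\operatorname*{arg\,min}_{u\in\mathcal H_\ell}\big\|R_\ell^-u-(1-r)R_\ell^-u^{(n-1)}+r\,\Pi R_\ell^+u^{(n-1)}\big\|. \tag{8.1}
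$$

The minimization consists of $J$ independent problems. Each subdomain selects the local solution whose ingoing traces best fit the data it has received.

**Proposition 8.1.** *Suppose that $\gamma>0$, and let $p^{(n)}:=R^-(u^{(n)}-u_h)$. Then $p^{(n)}=((1-r)\mathrm{Id}+rG)\,p^{(n-1)}$ and*

$$
\|p^{(n)}\|\le\big(1-r(1-r)\gamma^2\big)^{n/2}\|p^{(0)}\|. \tag{8.2}
$$

*Moreover, the averages $G_n:=\frac1{n+1}\sum_{l=0}^nG^l$ satisfy*

$$
\|G_n\|\le\frac2{(n+1)\gamma}. \tag{8.3}
$$

**Proof:** Since $R_\ell^-u_h=-\Pi R_\ell^+u_h$, the quantity minimized in (8.1) is

$$
\|R^-(u-u_h)-(1-r)p^{(n-1)}+r\Pi Sp^{(n-1)}\|.
$$

This gives the recurrence. As in [7], (8.2) follows from $\|G\|\le1$ and the identity

$$
\|(1-r)p+rGp\|^2=(1-r)\|p\|^2+r\|Gp\|^2-r(1-r)\|(\mathrm{Id}-G)p\|^2 .
$$

Finally, $(n+1)(\mathrm{Id}-G)G_n=\mathrm{Id}-G^{n+1}$ has norm at most $2$, which proves (8.3). ∎

We call *averaging cycle of length $N$* the following procedure: perform $N$ steps of (8.1) with $r=1$, then restart from the mean of $u^{(0)},\dots,u^{(N)}$. Such a cycle multiplies the trace error by $G_N$.

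## 9. Discrete stability

We now bound $\gamma$ from below in terms of

$$
\Theta:=1+\frac{\eta}{\min(1,\alpha_h)}=1+\frac{C_0}{\min(1,\alpha_h)\,\kappa_\infty\delta},\qquad M:=\frac54(3+\mu_\infty).
$$

The first step converts Assumption 1.2 to the energy norm. The term $e_0$ may dominate $\eta\|\cdot\|_1^2$, so a direct comparison of norms would lose the gain we are after.

**Lemma 9.1.** *If $\psi\in V$ satisfies $|a(\psi,v)|\le K\|v\|_*$ for all $v\in V$, then $\|\psi\|_*\le(1+\eta/\alpha_h)K$.*

**Proof:** We may take $K=1$. Put $\beta:=\eta/\alpha_h$, and let $z\in V$ solve $a(v,z)=\eta(v,\psi)_1$ for all $v\in V$. In finite dimension the adjoint problem has the same inf-sup constant, so $\|z\|_1\le\beta\|\psi\|_1$. In addition, $e_0(z,z)\le|a(z,z)|\le\beta\eta\|\psi\|_1^2$. Hence

$$
\|z\|_*^2\le(\beta^2+\beta)\,\eta\|\psi\|_1^2 .
$$

Since $\eta\|\psi\|_1^2=a(\psi,z)\le\|z\|_*$, we get $\eta\|\psi\|_1^2\le\beta^2+\beta$. We also have $e_0(\psi,\psi)\le|a(\psi,\psi)|\le\|\psi\|_*$. Therefore $\|\psi\|_*^2-\|\psi\|_*\le\beta^2+\beta$, which implies $\|\psi\|_*\le1+\beta$. ∎

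**Proposition 9.2.** *Let $u\in\mathcal H$, and let $\xi$ be given by Lemma 6.2 with $\ell=0$. Then*

$$
\|R^-u\|\le M\|u\|_*,\qquad\|u\|_*\le M\Theta\|\xi\|. \tag{9.1}
$$

**Proof:** For $y\in\mathbb M$, set $v:=\sum_\nu\chi_\nu E_\nu y_\nu$. Since $it_\nu=\Lambda_\nu^*$, (6.2) and (5.1) give

$$
(R^-u,y)=a(u,v)-\sum_\nu\overline{b(E_\nu y_\nu,\chi_\nu u)}=(a-b^*)(u,v)-\sum_\nu\overline{c_\nu(E_\nu y_\nu,u)}.
$$

We have $a-b^*=(a-b)-2ie$. Hence (4.3), (4.4) and (4.5) bound the modulus of this expression by

$$
\big[(m+2)(1+2\epsilon)+\epsilon\big]\|u\|_*\|y\|\le M\|u\|_*\|y\|.
$$

This proves the first inequality.

For the second, let $w:=\sum_\nu\chi_\nu w_\nu$, with $w_\nu$ as in (6.3). Then $\|w\|_e\le(1+2\epsilon)\|\xi\|$ and

$$
u-w=\sum_\nu\chi_\nu(\chi_\nu u-w_\nu)\in V.
$$

Given $v\in V$, test (6.3) with $\chi_\nu v$ and sum over $\nu$. By (3.1),

$$
a(u,v)=b(w,v)+\sum_\nu c_\nu(w_\nu,v)\qquad\forall v\in V. \tag{9.2}
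$$

Subtracting $a(w,v)$ and using (4.3) and (4.4), we find

$$
|a(u-w,v)|\le\big[m(1+2\epsilon)+\epsilon\big]\|\xi\|\,\|v\|_*\qquad\forall v\in V.
$$

Apply Lemma 9.1 to $u-w$, and note that $\|w\|_*\le\theta^{-1}\|w\|_e\le\Theta\|w\|_e$. This gives

$$
\|u\|_*\le\big[(m+1)(1+2\epsilon)+\epsilon\big]\Theta\|\xi\|\le M\Theta\|\xi\|.\qquad∎
$$

It remains to show that the projector $Q$ retains a fixed share of the residual. The reason is that the $w_\nu$ are close to the localizations of a single function.

**Lemma 9.3.** *In the notation of Proposition 9.2, $\|Q\xi\|\ge\frac12\|\xi\|$.*

**Proof:** Assume $\xi\neq0$. Let $\hat w\in u+V$ solve $b(\hat w,v)=a(u,v)$ for all $v\in V$. This global problem is used only in the proof. Since $u\in\mathcal H$, we have $\hat w=E(\hat w|_\Sigma)$, so $\|\hat w\|_e=\|\hat w|_\Sigma\|_\Sigma$.

The function $\phi_\nu:=w_\nu-\chi_\nu\hat w$ belongs to $V_\nu$. By (6.3),

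$$
b(\phi_\nu,\phi_\nu)=b(\hat w,\chi_\nu\phi_\nu)-b(\chi_\nu\hat w,\phi_\nu)=c_\nu(\hat w,\phi_\nu).
$$

Summing over $\nu$ gives $\|(\phi_\nu)_\nu\|_e\le\epsilon\|\hat w\|_e$. With (4.5), we obtain

$$
\|\xi\|\le(1+2\epsilon)\|\hat w|_\Sigma\|_\Sigma. \tag{9.3}
$$

Keep $w=\sum_\nu\chi_\nu w_\nu$. As $\hat w-w\in V$, the trace $z:=(\hat w-w)|_\Sigma$ lies in $X$, and so $E'z\in V$. By (5.2), (5.1) and (9.2),

$$
\|z\|_\Sigma^2\le|b(\hat w-w,E'z)|=\Big|\sum_\nu c_\nu(w_\nu,E'z)\Big|\le\epsilon\|\xi\|\,\|z\|_\Sigma .
$$

In view of (9.3), the trace $q:=w|_\Sigma=\sum_\nu\chi_\nu\xi_\nu$ therefore satisfies

$$
\|q\|_\Sigma\ge\big((1+2\epsilon)^{-1}-\epsilon\big)\|\xi\|\ge(1-3\epsilon)\|\xi\|.
$$

We now test $\xi$ against $Fq\in\mathcal P$. By (7.2),

$$
|(Fq,\xi)|\ge\|q\|_\Sigma^2-\epsilon\|q\|_\Sigma\|\xi\|\ge(1-4\epsilon)\|q\|_\Sigma\|\xi\|.
$$

Using (7.3), we conclude that $\|Q\xi\|\ge\frac{1-4\epsilon}{1+4\epsilon}\|\xi\|=\frac12\|\xi\|$. ∎

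**Theorem 9.4 (Geometric convergence with local exchange).** *Let Assumptions 1.1–1.3 hold, let $C_0$ be the admissible constant of Lemma 4.1, and let $\delta\ge C_0h$. For every partition of the mesh into subdomains,*

$$
\gamma\ \ge\ \gamma_0:=\frac1{M^2}\left(1+\frac{C_0}{\min(1,\alpha_h)\,\kappa_\infty\delta}\right)^{-1}. \tag{9.4}
$$

*With $N:=\lceil4/\gamma_0\rceil$, the following statements hold.*

1. *For $r\in(0,1)$, $n$ steps of (8.1) reduce the trace error $\|R^-(u-u_h)\|$ at least by the factor $(1-r(1-r)\gamma_0^2)^{n/2}$.*
2. *Each averaging cycle of length $N$ at least halves the trace error.*
3. *GMRes applied to (7.5) in the scalar product of $\mathbb M$, without restart or restarted every $N$ steps, reduces the residual at least by the factor $2^{-l}$ in $lN$ steps.*

*In all three cases, the error in the norm $\|\cdot\|_*$ is at most $2/\gamma_0$ times its initial value times the stated reduction factor.*

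**Proof:** Let $u\in\mathcal H$ and $p=R^-u$. Lemma 6.2 gives $(\mathrm{Id}-G)p=Q(p+\Pi Sp)=-2iQ\xi$. By Lemma 9.3, $\|\xi\|\le\|(\mathrm{Id}-G)p\|$. Proposition 9.2 then yields

$$
\|p\|\le M\|u\|_*\le M^2\Theta\,\|(\mathrm{Id}-G)p\|\le2M^2\Theta\|p\|. \tag{9.5}
$$

This proves (9.4). Statements 1 and 2 follow from Proposition 8.1, since $\|G_N\|\le\frac12$. The operator $G_N^l$ is a polynomial of degree $lN$ in $\mathrm{Id}-G$ with constant term $1$. Statement 3 thus follows from the minimal residual property of GMRes. The last claim follows by applying (9.5) to the initial and current errors. ∎

**Corollary 9.5 (Uniformity in mesh and frequency).** *Suppose in addition that $\alpha_h\ge1/(\kappa_\infty L)$ for some $L\ge1$. Then*

$$
\gamma_0\ge\frac1{M^2(1+C_0L/\delta)} .
$$

*For given $L$ and $\delta$, all the estimates of Theorem 9.4 hold uniformly in $h$, in $\kappa$ and in the partition. Averaging and GMRes need $O(1+L/\delta)$ steps per digit.*

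**Example 9.6 (Convex domain).** Let $\Omega$ be a convex polygon or polyhedron, let $\mu=1$, and let $\kappa\ge1$ be constant. It is known [17, 10, 16], see also [12], that the solution of (1.1) with $g=0$ satisfies

$$
\|u\|_1\le C_\Omega\|f\|_{L^2(\Omega)}, \tag{9.6}
$$

and that the inf-sup constant of $a$ on $H^1(\Omega)$ is at least $c_\Omega/\kappa$. Both constants are independent of $\kappa$. Since $a$ is a compact perturbation of $(\cdot,\cdot)_1$, we have $\alpha_h\ge c_\Omega/(2\kappa)$ for $h\le h_0(\kappa)$. Corollary 9.5 then applies with $L$ depending only on $\Omega$.

**Remark 9.7.** Theorem 9.4 itself needs no non-trapping hypothesis, since it holds for every $\alpha_h>0$. Under the hypothesis of Corollary 9.5, the choice $\delta=C_0\max(h,1/\kappa_\infty)$ gives $O(\kappa_\infty L)$ steps per digit with patches at the scale of the wavelength. A count of order $\kappa$ is obtained in [9] by a different method, which relies on global shifted solves by multigrid.

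## 10. Sharpness of the estimate

We show that the dependence on $\delta$ in Corollary 9.5 is exact when the subdomains have diameter at most $\delta$. We also show that no method with the same range of communication can do better.

**Proposition 10.1.** *Let $\Omega=(0,1)^d$ with $d\in\{2,3\}$, let $\mu=1$, and let $\kappa$ be a real constant. There are admissible constants $\kappa_0,c,C>0$ with the following property. If $\kappa\ge\kappa_0$, $h\le h_1(\kappa)$, $C_0h\le\delta\le\frac14$ and $\operatorname{diam}\Omega_j\le\delta$ for all $j$, then*

$$
c\,\delta\le\gamma\le C\delta. \tag{10.1}
$$

*Moreover, there are data supported on the face $\{x_1=0\}$ such that every $v\in\mathbb V$ vanishing on $\{x_1>\frac12\}$ satisfies*

$$
\|u_h-v\|_*\ge c\|u_h\|_*>0. \tag{10.2}
$$

By (10.2), any iteration that starts from zero and spreads the data over a distance $O(\delta)$ per step needs at least of the order of $1/\delta$ steps to reach a relative error below $c$.

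**Proof:** The lower bound in (10.1) follows from Example 9.6.

*A beam solution.* Fix $\varphi\in C_c^\infty((0,1)^{d-1})$ with unit $L^2$ norm, and let $U(x):=e^{i\kappa x_1}\varphi(x_2,\dots,x_d)$. Take $f=0$ and $g=(\partial_n-i\kappa)U$, which vanishes outside $\{x_1=0\}$.

If $u$ solves (1.1), then $u-U$ solves the same problem with zero boundary data and a source bounded in $L^2(\Omega)$ independently of $\kappa$. By (9.6), $\|u-U\|_1\le C$. The imaginary part of its variational formulation then gives $\|u-U\|_{L^2(\partial\Omega)}\le C/\kappa$. Also $u_h\to u$ in $H^1(\Omega)$ as $h\to0$. So for $\kappa\ge\kappa_0$ and $h\le h_1(\kappa)$,

$$
\|u_h\|_1\le C\kappa,\quad\|u_h\|_{L^2(\partial\Omega)}\le C,\quad\|u_h\|_{L^2(x_1>1/2)}\ge\tfrac12,\quad\|u_h\|_{L^2(x_1=1)}\ge\tfrac12 .
$$

Since $\eta\kappa^2=C_0\kappa/\delta\ge\kappa$, we get $\|u_h\|_*^2\le C\kappa/\delta$. For $v$ as in the statement, $\|u_h-v\|_*^2\ge\eta\kappa^2/4$. This proves (10.2).

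*Finite speed of propagation.* Let $s_j:=\min_{\overline\Omega_j}x_1$. If two subdomains meet a common patch, their values $s_j$ differ by less than $3\delta$. Let $u_\star\in\mathcal H_\ell$ be equal to $u_h$ on the subdomains with $s_j=0$, and to zero on the others. Let $p:=R^-(u_h-u_\star)$, and denote by $p_j$ its block on the $j$-th subdomain. By (9.1), $\|p\|^2\le C\kappa/\delta$.

The vector $\mathfrak f=(\mathrm{Id}-G)p$ of (7.5) vanishes on the subdomains with $s_j\ge3\delta$. Hence $G^lp=p-\sum_{l'<l}G^{l'}\mathfrak f$ coincides with $p$ on those with $s_j\ge3l\delta$. Applying (8.3) with $n=\lfloor1/(6\delta)\rfloor$, we obtain

$$
\sum_{s_j\ge1/2}\|p_j\|^2\le\|G_np\|^2\le C\Big(\frac\delta\gamma\Big)^2\frac\kappa\delta. \tag{10.3}
$$

*Energy flux.* Let $s\in[\frac12,\frac34]$. The subdomains with $s_j\ge s$ carry no data, and they include all those touching $\{x_1=1\}$. Apply (7.4) to the function equal to $u_h$ on these subdomains and to zero elsewhere:

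$$
\sum_\nu\sum_{s_j\ge s}\Big(\|(R_\ell^-u_h)_{\nu,j}\|^2-\|(R_\ell^+u_h)_{\nu,j}\|^2\Big)\ge4\kappa\|u_h\|^2_{L^2(x_1=1)}\ge\kappa .
$$

By Lemmas 6.1 and 6.2, a patch all of whose subdomains satisfy $s_j\ge s$ contributes zero. The other patches involve only subdomains with $s_j<s+3\delta$. Since $p_j=(R_\ell^-u_h)_j$ for $s_j>0$, it follows that

$$
\sum_{s\le s_j<s+3\delta}\|p_j\|^2\ge\kappa .
$$

Sum this over $s=\frac12+3l\delta$ for the integers $0\le l\le1/(12\delta)$. The left-hand side of (10.3) is then at least $\kappa/(12\delta)$, which gives $\gamma\le C\delta$. ∎

## 11. The case of a single patch

Suppose that the cover is replaced by one patch containing $\overline\Omega$, with $\chi\equiv1$. Then the commutator vanishes, $\mathbb M=\mathcal P=\mathbb X$ and $F=Q=\mathrm{Id}$. Equation (7.5) becomes $(\mathrm{Id}+\Pi S)p=\mathfrak f$, the formulation of [5] with the impedance $t$. If $b$ is moreover replaced by $-i(\cdot,\cdot)_1$, then $t$ is the Schur complement impedance of [7, Example 5.5], and (8.1) is the algorithm of Claeys and Parolin.

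The proof of (8.3) uses only $\|G\|\le1$, so it applies to the operator of [7] with any impedance. Averaging or unrestarted GMRes therefore needs $O(1/\gamma_h)$ steps per digit in that setting too. This observation alone would bring the count of [7] from $O(\kappa^2)$ down to $O(\kappa)$. Uniformity in $\kappa$ and locality of the exchange come from Theorem 9.4.

## 12. Practical form of the algorithm

By Lemma 6.2, one step of (8.1) consists of two parallel stages.

1. **On each patch meeting $\Sigma$,** solve (6.3) with $u=u^{(n-1)}$ and keep the trace $\xi_\nu$. The matrix is the principal submatrix of the finite element matrix of $b$ on the nodes in $\omega_\nu$. It can be factorized once.
2. **On each subdomain,** find the Robin datum $q_j$ that minimizes $\|F_jq_j-2ir\,\xi_j\|$, where $F_j$ and $\xi_j$ are the blocks of $F$ and $\xi$ attached to $\Omega_j$. Add the corresponding solution of (7.1) to $u^{(n-1)}$.

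By (7.3), the singular values of each $F_j$ in the norms of Section 5 lie in $[5/6,4/3]$. The least-squares problems of the second stage are thus uniformly well conditioned. Neither stage involves a system posed on the whole skeleton, and the averaging cycles require no global scalar product.
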